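\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

\title{On the multicolor Ramsey threshold for cycles in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many random edges must be added to an $n$-vertex graph of density $d$ so that every $r$-coloring of the edges contains a monochromatic $C_\ell$?
For odd $\ell\ge 2^r+1$, Das and Treglown found the threshold probability outside the range $1-2^{2-r}<d\le 1-2^{1-r}$. Inside this range they showed that it lies between $n^{-1}$ and $n^{-1+1/(\ell-1)}$.
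We determine the threshold in the missing range. For $r\ge4$ there is a further phase transition: the threshold is $n^{-1+1/(\ell+1)}$ up to density $1-1/\lfloor 2^r/3\rfloor$, and $n^{-1}$ beyond it.
More generally, we find the threshold at every density for every tuple of cycles whose odd members are long.
\end{abstract}

\maketitle

\section{Introduction}

We write $G\to(H_1,\dots,H_q)$ if every coloring of $E(G)$ with colors $1,\dots,q$ contains, for some $c$, a copy of $H_c$ in color $c$.
The threshold for this property in $G(n,p)$ was found by R\"odl and Ruci\'nski~\cite{RR} when all the $H_c$ are equal, and by Kohayakawa and Kreuter~\cite{KK} when they are cycles.
In 2006, Krivelevich, Sudakov and Tetali~\cite{KST} raised the same question for the randomly perturbed graphs of Bohman, Frieze and Martin~\cite{BFM}, in which $G(n,p)$ is added to an arbitrary dense graph.

Following Das and Treglown~\cite{DT}, for $d\in(0,1)$ we call $\hat p=p(n;H_1,\dots,H_q,d)$ the \emph{perturbed Ramsey threshold} if two statements hold.
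The \emph{$1$-statement} says that if $p\gg\hat p$, then for every $n$-vertex graph $G_0$ with at least $d\binom n2$ edges we have $G_0\cup G(n,p)\to(H_1,\dots,H_q)$ with high probability.
The \emph{$0$-statement} says that if $p\ll\hat p$, then for some such $G_0$ the property fails with high probability.
We set $\hat p=0$ if all large graphs of density at least $d$ already have the property.

The pair $(K_t,K_3)$ was treated in~\cite{KST}. Further pairs were treated by Das and Treglown~\cite{DT}, Powierski~\cite{Pow}, and Heath and McGinnis~\cite{HM}.
For vertex colorings, the problem was studied by Das, Morris and Treglown~\cite{DMT} and solved in general by Calbet, Falgas-Ravry and Hyde~\cite{CFH}.
As for edge colorings and cycles, Das and Treglown settled the case of two colors at every density.
For $r\ge3$ colors and an odd cycle $C_\ell$ with $\ell\ge2^r+1$, they found the threshold except when
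\begin{equation}\label{eq:gap}
1-2^{2-r}<d\le 1-2^{1-r}.
\end{equation}
In this range they proved that $n^{-1}\le\hat p\le n^{-1+1/(\ell-1)}$, and they left the value open. To our knowledge, these bounds have not been improved.

In this paper we close the gap, and we allow the cycles to have different lengths and parities.
Fix $q\ge2$ and lengths $\ell_1,\dots,\ell_q\ge3$, where $\ell_1\le\dots\le\ell_r$ are odd, $r\ge1$, and the other lengths are even.
We call a color $c$ \emph{odd} or \emph{even} according to the parity of $\ell_c$. Put
\[
k=\Big\lceil\frac1{1-d}\Big\rceil,\qquad t=\Big\lfloor\frac{2^r}{k}\Big\rfloor,\qquad
A=\{\text{even colors}\}\cup\{c\in[r]:2^c\le t\}.
\]
Thus $k\ge2$ and $1-1/(k-1)<d\le1-1/k$.
For a set $B$ of at least two colors, let $a\le b$ be the two smallest of their lengths, and define
\[
\beta(B)=1-\frac{b}{a(b-1)}.
\]
This is the Kohayakawa--Kreuter exponent $1/m_2(C_a,C_b)$. It increases with both $a$ and $b$.
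Our main result is the following.

\begin{thm}\label{thm:main}
If $\ell_1\ge2^r+1$, then for every $d\in(0,1)$ we have
\[
p(n;C_{\ell_1},\dots,C_{\ell_q},d)=
\begin{cases}
n^{-\beta(A)} & \text{if } t\ge1 \text{ and } |A|\ge2,\\
n^{-1+1/(\ell_1+1)} & \text{if } t=3 \text{ and } |A|=1,\\
n^{-1} & \text{if } t\in\{1,2\} \text{ and } |A|=1,\\
n^{-2} & \text{if } t=1 \text{ and } A=\emptyset,\\
0 & \text{if } t=0.
\end{cases}
\]
\end{thm}

The condition on $\ell_1$ is the one in~\cite{DT}, and some such condition is necessary. For two triangles and $k=5$ we have $t=0$, yet $K_5$ and its blow-ups have $2$-colorings with no monochromatic triangle. We do not treat shorter odd cycles.

When all lengths are equal and odd, the answer depends only on whether $t$ is $0$, $1$, $2$, $3$ or at least $4$. This solves the problem of Das and Treglown.

\begin{cor}\label{cor:sym}
Let $r\ge3$ and let $\ell\ge2^r+1$ be odd. With $r$ colors,
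\[
p(n;C_\ell,\dots,C_\ell,d)=
\begin{cases}
n^{-1+1/(\ell-1)} & \text{if } 0<d\le1-2^{2-r},\\
n^{-1+1/(\ell+1)} & \text{if } 1-2^{2-r}<d\le1-1/\lfloor2^r/3\rfloor,\\
n^{-1} & \text{if } 1-1/\lfloor2^r/3\rfloor<d\le1-2^{1-r},\\
n^{-2} & \text{if } 1-2^{1-r}<d\le1-2^{-r},\\
0 & \text{if } 1-2^{-r}<d<1.
\end{cases}
\]
\end{cor}

The second and third lines are new, and together they cover~\eqref{eq:gap}. The second range is nonempty exactly when $r\ge4$. For example, with four colors and $3/4<d\le4/5$ the threshold for $C_{17}$ is $n^{-17/18}$, strictly between the earlier bounds.

Our method comes from the work of Ara\'ujo, Martins, Mattos, Mendon\c{c}a, Moreira and Mota~\cite{AMMMMM} on anti-Ramsey thresholds.
They take a small graph on which every admissible coloring shows a certain pattern. They then regard its isolated copies as a new, sparser random structure, and embed the rest of the target graph in it.
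The idea has its roots in~\cite{KK} and in the work of Kreuter~\cite{Kre}.
Here the small graph is a cycle, and the forced pattern is an edge of a second color.
We combine this with the description of colorings without odd cycles by subcubes of $\{0,1\}^r$, which extends a construction of Bondy and Erd\H{o}s~\cite{BE} and is central to the work of Jenssen and Skokan~\cite{JS}.
Our new coloring gives special treatment to a set of vertices meeting every forbidden cycle, as the lower bounds for cliques in~\cite{DT,Pow} do.

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:tools} collects our tools.
In Section~\ref{sec:isolated} we study isolated cycles in random graphs, and in Section~\ref{sec:cube} we prove a packing bound in the cube.
The $1$-statements of Theorem~\ref{thm:main} are proved in Section~\ref{sec:main} and the $0$-statements in Section~\ref{sec:zero}.

\section{Overview of the proof}\label{sec:overview}

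Call a coloring \emph{valid} if there is no $C_{\ell_c}$ in color $c$ for any $c$.
For this outline, suppose that all lengths equal $\ell$ and that $G_0$ is complete $k$-partite.
In a valid coloring, the colors used between the parts should form bipartite graphs. Recording the side of a vertex in each color gives a point of $\{0,1\}^r$.
If a color is not used between a vertex and the other parts, the corresponding coordinate is free, and the vertex occupies a whole subcube.
Different parts occupy disjoint regions of the cube, so some part occupies at most $t$ points.
We must therefore find out how many points a part needs in order to accommodate its random edges.

One point accommodates no edges. Two points provide one free color, which suffices until $\ell$-cycles appear at $p=n^{-1}$. Four points provide two free colors, which suffice until $G(n,p)$ is itself Ramsey.
The new case is that of three points. We can give two of them to a $C_\ell$-free set and the third to an independent set, and this works while $p\ll n^{-\ell/(\ell+1)}$.

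The main task is to show that three points are not enough when $p\gg n^{-\ell/(\ell+1)}$.
We expose the random edges in two rounds. The first gives $m$ disjoint $\ell$-cycles in each part, where
\[
1/p\ll m\ll (np)^\ell.
\]
In the second round, the vertices of these cycles span a random graph of large average degree.
We pass to a subfamily of the cycles in which vertices in the same position behave alike towards the other parts.
The second-round edges then force every position to have a free color.
Using paths with three edges, we show that either the part occupies four points or all positions have the same free color $c$.
In the latter case we use the pattern forced by the first round: each cycle has an edge whose color is not $c$. The ends of this edge occupy two disjoint subcubes of size two, and we again get four points.

The subfamilies have to be chosen in all parts at once, and $G_0$ need not be complete multipartite. Lemma~\ref{lem:product} deals with both issues.

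\section{Tool box}\label{sec:tools}

All constants may depend on $d$ and $\ell_1,\dots,\ell_q$. We omit floors and ceilings where they do not matter.
The $0$-statements rely on two known results.

\begin{thm}[Kohayakawa and Kreuter~\cite{KK}; see also~\cite{RR}]\label{thm:KK}
Let $3\le a\le b$ and $p\ll n^{-1+b/(a(b-1))}$. With high probability, $G(n,p)$ has a red-blue edge coloring with no red $C_a$ and no blue $C_b$.
\end{thm}

The next statement is Kreuter's theorem on asymmetric vertex colorings, for the pair $(C_\ell,K_2)$.

\begin{thm}[Kreuter~\cite{Kre}]\label{thm:Kreuter}
Let $\ell\ge3$ and $p\ll n^{-\ell/(\ell+1)}$. With high probability, $G(n,p)$ has an independent set that meets every copy of $C_\ell$.
\end{thm}

We also use the container theorem, in the following form.

\begin{thm}[Balogh, Morris and Samotij~\cite{BMS}; Saxton and Thomason~\cite{ST}]\label{thm:containers}
For all $\ell\ge3$ and $\kappa>0$ there is $K\ge1$ such that the following holds for large $N$.
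To each graph $S$ on $[N]$ one can assign a graph $\Gamma(S)$ on $[N]$ with at most $\kappa N^\ell$ copies of $C_\ell$, in such a way that every $C_\ell$-free graph $J$ on $[N]$ satisfies $S\subseteq J\subseteq\Gamma(S)$ for some $S$ with $e(S)\le KN^{\ell/(\ell-1)}$.
\end{thm}

Let $X$ count the members of a fixed family of graphs that are contained in $G(N,p)$, and let $\mu=\mathbb{E}X$. Let $\Delta$ be the expected number of ordered pairs of distinct members that are both present and share an edge. Janson's inequality~\cite[Theorem~2.14]{JLR} gives
\begin{equation}\label{eq:janson}
\P(X\le\mu/2)\le\exp\Big(-\frac{\mu^2}{8(\mu+\Delta)}\Big).
\end{equation}

Our last tool is a variant of Erd\H{o}s's argument~\cite{Erd} for finding complete partite hypergraphs.
A family $\cG$ of nonempty subsets of a finite set $\Omega$ is \emph{$(\delta,\gamma)$-abundant} if there is a random set $T\subseteq\Omega$ such that
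\[
\P(T\in\cG\text{ and }T\subseteq W)\ge\gamma\qquad\text{for all }W\subseteq\Omega\text{ with }|W|\ge\delta|\Omega|.
\]

\begin{lemma}\label{lem:product}
Let $\delta_1,\gamma_1,\dots,\gamma_h\in(0,1]$ and $\delta_{j+1}=\gamma_j\delta_j/2$. Suppose that $\cG_j$ is $(\delta_j/2,\gamma_j)$-abundant in $\Omega_j$ for each $j\in[h]$.
If $\cS\subseteq\Omega_1\times\dots\times\Omega_h$ has density at least $\delta_1$, then there are $T_j\in\cG_j$ with $T_1\times\dots\times T_h\subseteq\cS$.
\end{lemma}

\begin{proof}
The case $h=1$ is immediate, so let $h\ge2$. For $y\in\Omega_2\times\dots\times\Omega_h$, put $W_y=\{x:(x,y)\in\cS\}$.
At least a $\delta_1/2$ proportion of the $y$ satisfy $|W_y|\ge\delta_1|\Omega_1|/2$.
By averaging over the random set associated with $\cG_1$, some $T_1\in\cG_1$ is contained in $W_y$ for at least a $\delta_2$ proportion of all $y$.
Apply induction to the set of these $y$.
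\end{proof}

\section{Isolated cycles in random graphs}\label{sec:isolated}

We use isolated cycles in two ways. Cycles that share no vertices supply the vertex set of a smaller random graph. Cycles that share no edges supply the edge set of a sparser one.

\subsection{Cycles as vertices}

We first find many disjoint cycles.

\begin{lemma}\label{lem:cycles}
Let $\ell\ge3$, $1\ll m\ll N$ and $(Np)^\ell\ge4\ell m$. With high probability, $G(N,p)$ contains $m$ vertex-disjoint copies of $C_\ell$.
\end{lemma}

\begin{proof}
We may assume that $(Np)^\ell=4\ell m$, so the expected number of copies is $(2+o(1))m$.
The intersection of two distinct copies, if nonempty, is a forest and so has more vertices than edges. As $Np\ge1$, the expected number of intersecting pairs is $O((Np)^{2\ell}/N)=o(m)$.
By the inequalities of Chebyshev and Markov, with high probability there are $(2+o(1))m$ copies, and only $o(m)$ of them meet another copy.
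\end{proof}

Next we show that a random family of disjoint sets is well placed with respect to the dense graph $G_0$.
Fix $f\ge0$, and consider tuples consisting of $k$ \emph{blocks} of $f+1$ vertices each. Such a tuple is \emph{complete} if its entries are distinct and any two entries from different blocks are adjacent in $G_0$.

\begin{lemma}\label{lem:seed}
For every $f\ge0$ there is $\delta_0>0$ such that, for large $n$, every $n$-vertex graph $G_0$ of density at least $d$ has disjoint vertex sets $U_1,V_1,\dots,U_k,V_k$ of size $N=\lfloor n/2k\rfloor$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At least a $2\delta_0$ proportion of $\prod_i(U_i\times V_i^f)$ is complete.
\item Let $f\ge1$ and $1\ll m\le N/f$. For each $i$ independently, let $\cK_i$ be a uniformly random sequence of $m$ disjoint $f$-tuples of distinct vertices of $V_i$. With high probability, at least a $\delta_0$ proportion of $\prod_i(U_i\times\cK_i)$ is complete.
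\end{enumerate}
\end{lemma}

\begin{proof}
Since $d>1-1/(k-1)$, supersaturation~\cite{ES} gives at least $3\delta_0n^{k(f+1)}$ complete tuples in $G_0$, for some $\delta_0>0$.
If the $2k$ sets are chosen at random, the expected proportion in (a) is at least $(3-o(1))\delta_0$. Fix a choice for which (a) holds.

The proportion in (b) is an average of $m^k$ random variables with values in $[0,1]$, one for each choice of an index in every $\cK_i$. Each variable has mean at least $2\delta_0$.
Two variables whose indices differ for every $i$ have covariance $O(1/N)$, since two independent random $f$-tuples in $V_i$ are disjoint with probability $1-O(1/N)$.
The other pairs form a proportion at most $k/m$ of all pairs. The variance is therefore $o(1)$, and (b) follows.
\end{proof}

The following lemma will be applied to the second-round edges.
For disjoint sets $X$ and $Y$ in a colored graph, an \emph{$(X,Y,c)$-path} is a path $yxx'y'$ with $x,x'\in X$ and $y,y'\in Y$ in which $yx$ and $x'y'$ have color $c$. The middle edge may have any color.

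\begin{lemma}\label{lem:paths}
For every $\delta>0$ there are $C,\gamma>0$ such that with high probability $G=G(N,C/N)$ contains a path with three edges and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every set of at least $\delta N$ vertices spans at least $\gamma e(G)$ edges.
\item For every $q$-coloring of $G$ and all disjoint sets $X,Y$ of size at least $\delta N$, there is a color $c$ such that the $(X,Y,c)$-paths and the $(Y,X,c)$-paths each form at least a $\gamma$ proportion of all paths with three edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps=\delta/(8q)$ and let $C\ge1$ be large. With probability at least $1-4^Ne^{-C\eps^2N}=1-o(1)$, any two disjoint sets of size $\eps N$ are joined by an edge.
By the second moment method, with high probability $G$ has at most $CN$ edges, and the number of paths with three edges is positive and at most $C^3N$. Put $\gamma=\eps/C^3$.

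Independent sets have fewer than $2\eps N$ vertices. Hence every set of at least $4\eps N$ vertices spans a matching with $\eps N$ edges, which gives (a).

For (b), a maximal matching between $X$ and $Y$ has at least $(\delta-\eps)N\ge\delta N/2$ edges. At least $4\eps N$ of them have the same color $c$.
Their ends in $X$ span at least $\eps N$ edges, and each of these is the middle edge of an $(X,Y,c)$-path. The same argument applies to their ends in $Y$.
\end{proof}

\subsection{Cycles as edges}

When $|A|\ge2$ we need a robust version of the $1$-statement of~\cite{KK}.
Its proof follows the container arguments of Nenadov and Steger~\cite{NS} and Gugelmann et al.~\cite{GNPSST}. The bound~\eqref{eq:spanned} below is the estimate for isolated copies used in~\cite{KK,AMMMMM}.

\begin{lemma}\label{lem:robust}
Let $B$ be a set of at least two colors. For every $\delta>0$ there are $C,\gamma>0$ such that with high probability $G=G(N,CN^{-\beta(B)})$ has a nonempty set of edges $E$ with the following property.
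For every valid coloring of $G$ and every set $W$ of at least $\delta N$ vertices, at least $\gamma|E|$ edges of $E$ lie in $W$ and have a color outside $B$.
\end{lemma}

\begin{proof}
Let $p=CN^{-\beta(B)}$ and let $a\le b$ be the two smallest lengths in $B$.
If $a<b$, let $R=C_a$ and obtain $B'$ from $B$ by deleting the color of length $a$. If $a=b$, let $R=K_2$ and $B'=B$.
In both cases all lengths in $B'$ are at least $b$, and
\[
M:=N^{v(R)}p^{e(R)}=C^{e(R)}N^{b/(b-1)}.
\]
Moreover, in a valid coloring every copy of $R$ has an edge whose color is not in $B\setminus B'$.

Call a copy of $R$ \emph{isolated} if it shares no edge with another copy. If $a<b$, the expected number of pairs of distinct copies that share an edge is $O(M(Np)^{a-1}/N)$. This is $o(M)$ because $(a-1)b<a(b-1)$. If $a=b$, there are no such pairs.
So with high probability $G$ has between $1$ and $M$ copies of $R$, and only $o(M)$ of them are not isolated.
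Let $E$ be the set of edges in copies of $R$, so that $0<|E|\le aM$.

By Ramsey's theorem and averaging, there is $\kappa>0$ with the following property for large $N$. Suppose that $|W|\ge\delta N$, and that for each $c\in B'$ we are given a graph with at most $\kappa N^{\ell_c}$ copies of $C_{\ell_c}$. Then the complete graph on $W$ has at least $\kappa N^{v(R)}$ copies of $R$ with no edge in any of these graphs.
Apply Theorem~\ref{thm:containers} with $\ell_c$ and $\kappa$ to get maps $\Gamma_c$ for $c\in B'$, with a common constant $K$.

Put $\xi=qK/C^{e(R)}$. Consider a set $W$ as above and a tuple $(S_c)_{c\in B'}$ of edge-disjoint graphs whose union $S$ has at most $\xi M$ edges.
Let $X$ count the copies of $R$ in $G[W]$ with no edge in $\bigcup_c\Gamma_c(S_c)$. Then $\mathbb{E}X\ge\kappa M$, and~\eqref{eq:janson} gives
\[
\P(X\le\kappa M/2)\le e^{-\kappa M/9}.
\]
Say that $S$ is \emph{spanned} if $G$ contains pairwise edge-disjoint copies of $R$, one through each edge of $S$. A union bound over these copies gives
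\begin{equation}\label{eq:spanned}
\P(S\text{ is spanned})\le(M/N^2)^{e(S)}.
\end{equation}
The event that $S$ is spanned is increasing, and the event $X\le\kappa M/2$ is decreasing. By Harris's inequality, the probability that both occur for some $W$ and $(S_c)$ is at most
\[
2^Ne^{-\kappa M/9}\sum_{j\le\xi M}\frac{(qN^2)^j}{j!}\Big(\frac M{N^2}\Big)^j
\le e^{-\kappa M/9}\Big(\frac{2eq}{\xi}\Big)^{\xi M}.
\]
This is $o(1)$ if $C$ is large. Assume from now on that the two events never occur together.

Fix a valid coloring and a set $W$. From each isolated copy of $R$ in $G[W]$, select an edge whose color is not in $B\setminus B'$.
For $c\in B'$, the selected edges of color $c$ form a $C_{\ell_c}$-free graph $J_c$. Thus $S_c\subseteq J_c\subseteq\Gamma_c(S_c)$ for some $S_c$ with at most $KN^{b/(b-1)}$ edges.
The union $S$ of these graphs is spanned and has at most $\xi M$ edges, so $X>\kappa M/2$.
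At least $\kappa M/4$ of the copies counted by $X$ are isolated. Their selected edges are distinct and lie in no $J_c$, so their colors are outside $B$. We may take $\gamma=\kappa/(4a)$.
\end{proof}

\section{Packing the cube}\label{sec:cube}

In this section $G$ is any graph with a valid coloring, $\ell_1\ge2^r+1$, and $L=\max_c\ell_c$.

A \emph{frame} is a family of disjoint vertex sets of size at least $L$, called \emph{classes}, which is divided into $k$ nonempty \emph{cells}. We require that any two classes in different cells are completely joined in a single color.
That color is odd, since $K_{L,L}$ contains every even cycle under consideration.
An odd color $c$ is \emph{free} at a class $X$ if $X$ is not joined in color $c$ to a class of another cell.
A \emph{link} is an edge of $G$ between two different classes of the same cell.

\begin{lemma}\label{lem:free}
Let $c$ be an odd color. Suppose that a path of color $c$ has odd length less than $\ell_c$, lies in the union of the classes of one cell, and has both ends in the same class $X$. Then $c$ is free at $X$.
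\end{lemma}

\begin{proof}
Otherwise $X$ is completely joined in color $c$ to a class $Y$ of another cell. A path of suitable even length alternating between $X$ and $Y$ then completes the given path to a $C_{\ell_c}$ of color $c$.
\end{proof}

Every cell is said to have \emph{weight} $1$. A cell also has
\begin{itemize}
\item \emph{weight $2$} if it has a class with a free color, or a link of odd color;
\item \emph{weight $3$} if it has a class with a free color $c$, and a link of an odd color other than $c$;
\item \emph{weight $4$} if it has a class with two free colors, or a link of an odd color $c$ joining two classes, each of which has a free color other than $c$.
\end{itemize}

\begin{lemma}\label{lem:cube}
Let $w\in\{1,2,3,4\}$. If all $k$ cells of a frame have weight $w$, then $kw\le2^r$.
\end{lemma}

\begin{proof}
Suppose not, and let $k'\le k$ be minimal with $k'w>2^r$. Keep $k'$ cells. In each of them keep only the classes, and the link if there is one, that witness weight $w$. Free colors still refer to the original frame.

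We have kept at most $2^r+2$ classes. Indeed, for $w\le3$ we keep at most $wk'$ classes, and the least multiple of $w$ above $2^r$ is at most $2^r+2$. For $w=4$ we have $r\ge2$, and we keep at most $2k'=2^{r-1}+2$ classes.

Choose one vertex from each kept class, using the ends of the kept links where applicable. Let $H$ be the graph on these vertices formed by the kept links and all edges between different cells.
We claim that each odd color $c$ forms a bipartite subgraph of $H$.
An odd cycle of color $c$ in $H$ would have length at most $2^r+1\le\ell_c$. Since the kept links form a matching, this cycle would use an edge between two cells.
Replacing that edge by a path of suitable odd length between the same two classes would give a $C_{\ell_c}$ of color $c$ in $G$. This proves the claim.

Fix a bipartition of $H$ for each odd color. This assigns to every kept class $X$ a point $\phi(X)\in\{0,1\}^r$, with $\phi(X)_c\ne\phi(Y)_c$ whenever $H$ has an edge of color $c$ between $X$ and $Y$. Define
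\[
Q(X)=\{z\in\{0,1\}^r: z_c=\phi(X)_c\text{ for every odd color $c$ that is not free at }X\}.
\]
If $X$ and $Y$ are in different cells, the color joining them is free at neither, so $Q(X)\cap Q(Y)=\emptyset$.
As $k'w>2^r$, we reach a contradiction once we show that the sets $Q(X)$ of each cell cover at least $w$ points.

A class with $j$ free colors covers $2^j$ points. The two classes of a link of color $c$ give points that differ in coordinate $c$. This settles $w\le2$ and the first alternative for $w=4$.
For $w=3$, the class with free color $c$ covers two points that agree outside coordinate $c$. The link gives two points that differ outside coordinate $c$, so one of them is new.
For the second alternative for $w=4$, let the link have color $c$ and join $X$ to $Y$. Then $Q(X)$ has two points with $c$-th coordinate $\phi(X)_c$, and $Q(Y)$ has two points with the opposite $c$-th coordinate.
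\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the $1$-statements}\label{sec:main}

Let $\hat p$ be the value claimed in Theorem~\ref{thm:main}, and let $p=\omega\hat p$ with $\omega=\omega(n)\to\infty$. By monotonicity we may assume that $\omega\le\log n$.
Let $G_0$ have density at least $d$. It suffices to show that with high probability $G=G_0\cup G_1\cup G_2$ has no valid coloring, where $G_1$ and $G_2$ are independent copies of $G(n,p/2)$.

If $t\ge4$, then $A$ contains the even colors and the colors $1$ and $2$, so $\beta(A)=\beta([q])$. Lemma~\ref{lem:robust} with $B=[q]$ shows that with high probability $G_2$ alone has no valid coloring. The remaining cases are as follows.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $t=0$. Here $p=0$, and the argument below is deterministic for large $n$.
\item $t=1$ and $|A|\le1$. Here there is at most one even color.
\item $t=2$ and $|A|=1$. Here all colors are odd.
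\item $t=3$ and $|A|=1$. Here all colors are odd and $r\ge3$, so $\ell_1\ge9$.
\item $1\le t\le3$ and $|A|\ge2$.
\end{enumerate}
In each case we shall find, in any valid coloring, a frame whose cells all have the same weight $w\ge t+1$. Since $k(t+1)>2^r$, this contradicts Lemma~\ref{lem:cube}.

\subsection{The first round}

In cases (II)--(IV), let $F=K_2$ if $A=\emptyset$, and otherwise let $F$ be the disjoint union of $C_{\ell_1},\dots,C_{\ell_q}$. Label its vertices $1,\dots,f$.
In cases (I) and (V) put $f=0$, and omit the families $\cK_i$ from everything that follows.
Let $\delta_0$, $N$, $U_i$ and $V_i$ be given by Lemma~\ref{lem:seed}.

Put $m=\lfloor\sqrt\omega\rfloor$ in cases (II) and (III), and $m=\lceil n^{\ell_1/(\ell_1+1)}\rceil$ in case (IV).
We claim that with high probability each $G_1[V_i]$ contains $m$ vertex-disjoint copies of $F$.
If $F=K_2$, then with high probability $G_1[V_i]$ is a matching with $\Theta(\omega)$ edges.
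Otherwise, split $V_i$ into $q$ equal sets and apply Lemma~\ref{lem:cycles} to find $m$ disjoint copies of $C_{\ell_c}$ in the $c$-th set. The lemma applies because $(np)^{\ell_c}\gg m$ for every $c$. In case (IV) this follows from $(np)^{\ell_c}\ge(np)^{\ell_1}=\omega^{\ell_1}n^{\ell_1/(\ell_1+1)}$.

Condition on this event. For each $i$, choose uniformly at random a sequence $\cK_i$ of $m$ disjoint labeled copies of $F$ in $G_1[V_i]$.
By symmetry, the vertex tuples of the $\cK_i$ are distributed as in Lemma~\ref{lem:seed}(b). We may therefore assume that
\begin{equation}\label{eq:complete}
\text{at least a $\delta_0$ proportion of }\ \Omega:=\prod_{i=1}^k(U_i\times\cK_i)\ \text{ is complete.}
\end{equation}
When $f=0$, this is Lemma~\ref{lem:seed}(a).
For $T\subseteq\cK_i$ and $j\in[f]$, let $z_j(T)$ be the set of vertices with label $j$ in the members of $T$.

\subsection{The second round}

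Given a valid coloring of $G$, we define \emph{good} subsets of $U_i$ and of $\cK_i$. A good set $T$ has at least $L$ elements, and it meets the following further requirements.
\begin{itemize}
\item In case (III), a good set $T\subseteq U_i$ spans an edge.
\item In case (V), a good set $T\subseteq U_i$ spans edges of at least $\min\{t,2\}$ different odd colors.
\item In case (IV), a good set $T\subseteq\cK_i$ has the following property for each $j<f$. With $X=z_j(T)$ and $Y=z_{j+1}(T)$, there are an $(X,Y,c)$-path and a $(Y,X,c)$-path for the same color $c$.
\end{itemize}

\begin{claim}\label{claim:abundant}
For every $\delta>0$ there is $\gamma>0$ such that with high probability the following holds. For every valid coloring of $G$ and every $i$, the good sets are $(\delta,\gamma)$-abundant both in $U_i$ and in $\cK_i$.
\end{claim}

\begin{proof}
Let $W$ be a subset of $U_i$ or $\cK_i$ of density at least $\delta$. We describe a random set $T$ whose distribution does not depend on $W$.
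It contains a uniformly random $L$-element subset, which lies in $W$ with probability at least $(\delta/2)^L$. Where there is a further requirement, we add a bounded number of independently chosen pieces.
Since $\omega\to\infty$, each random graph used below can be taken to be a subgraph of $G_2$.

In case (III), take a copy of $G(N,C/N)$ on $U_i$ and add the ends of a uniformly random edge of it. By Lemma~\ref{lem:paths}(a), this edge lies in $W$ with probability bounded away from zero.

In case (V) with $t=1$, the set $A$ consists of the even colors. Apply Lemma~\ref{lem:robust} on $U_i$ with $B=A$, and add the ends of a uniformly random edge of $E$. With probability bounded away from zero, this edge lies in $W$ and has an odd color.

In case (V) with $t\in\{2,3\}$, the set $A$ consists of the even colors and color $1$. For each odd color $c$, let $B_c$ consist of the even colors and $c$, and note that $\beta(B_c)\ge\beta(A)$.
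Apply Lemma~\ref{lem:robust} with each $B_c$, and add one random edge from each of the resulting sets $E$.
With probability bounded away from zero, all these edges lie in $W$ and the edge chosen for $c$ has an odd color other than $c$, for every $c$. At least two odd colors then occur.

In case (IV), let $Z_i$ be the set of the $fm$ vertices covered by $\cK_i$. Since $G_2$ is independent of $\cK_i$ and $mp\ge\omega$, we may apply Lemma~\ref{lem:paths} with $\delta/f$ to a copy of $G(fm,C/(fm))$ inside $G_2[Z_i]$.
For each $j<f$, choose two independent uniformly random paths with three edges in this graph, and add to $T$ the members of $\cK_i$ that meet them.
The sets $X=z_j(W)$ and $Y=z_{j+1}(W)$ are disjoint and have density at least $\delta/f$ in $Z_i$. By Lemma~\ref{lem:paths}(b), with probability bounded away from zero the first path is an $(X,Y,c)$-path and the second is a $(Y,X,c)$-path, for the same $c$.
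If this happens for every $j$, then the added members lie in $W$ and $T$ is good.

In all cases the pieces are independent, so we may let $\gamma$ be the product of the lower bounds.
\end{proof}

Let $\delta_1=\delta_0q^{-k^2(f+1)^2}$. List the factors $U_i$ and $\cK_i$ of $\Omega$ in any order.
For $j=1,2,\dots$ in turn, let $\gamma_j$ be given by Claim~\ref{claim:abundant} for $\delta=\delta_j/2$, and put $\delta_{j+1}=\gamma_j\delta_j/2$.
We use the claim at most $2k$ times, so with high probability all its conclusions hold. Assume that they do, and suppose for a contradiction that $G$ has a valid coloring.

\subsection{Finding the frame}

For each complete tuple in $\Omega$, record the colors of all edges between different blocks, indexed by the positions of their ends.
By~\eqref{eq:complete}, the complete tuples with some fixed record form a set $\cS\subseteq\Omega$ of density at least $\delta_1$.
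Lemma~\ref{lem:product} gives good sets $T_i\subseteq U_i$ and $T_i'\subseteq\cK_i$ with $\prod_i(T_i\times T_i')\subseteq\cS$.
Let the $i$-th cell consist of the classes
\[
T_i,\ z_1(T_i'),\ \dots,\ z_f(T_i').
\]
These classes are disjoint and have size at least $L$. All tuples in $\cS$ have the same record, so classes in different cells are completely joined in a single color. Thus we have a frame.

Fix $i$. Where $\cK_i$ is defined, fix also a copy $F'\in T_i'$ of $F$. Every edge of $F'$ is a link. We now find the weight of the $i$-th cell.

\smallskip
\emph{Case} (I). The cell has weight $1$.

\smallskip
\emph{Case} (II). If $A=\emptyset$, then all colors are odd, and $F'$ is a link of odd color. Otherwise $q$ is the only even color, and the cycle $C_{\ell_q}$ in $F'$ has an edge of some other color, which is odd. Either way the cell has weight $2$.

\smallskip
\emph{Case} (III). The class $T_i$ spans an edge. Its color $c$ is free at $T_i$ by Lemma~\ref{lem:free}. The cycle $C_{\ell_c}$ in $F'$ has an edge of another color, so the cell has weight $3$.

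\smallskip
\emph{Case} (IV). Write $X_j=z_j(T_i')$. Each $X_j$ contains the middle edge of one of the paths provided by goodness, so it has a free color by Lemma~\ref{lem:free}.
Suppose that the cell does not have weight $4$. Then $X_j$ has exactly one free color $c_j$, and every edge inside $X_j$ has color $c_j$.

Let $j<f$, and take an $(X_j,X_{j+1},c)$-path and an $(X_{j+1},X_j,c)$-path. Their end edges are links of color $c$ between $X_j$ and $X_{j+1}$. As the cell does not have weight $4$, we must have $c\in\{c_j,c_{j+1}\}$.
If $c=c_j$, then the first path is monochromatic, has length $3<\ell_c$, and has both ends in $X_{j+1}$. Lemma~\ref{lem:free} then gives $c_{j+1}=c$.
If $c=c_{j+1}$, then the second path gives $c_j=c$ in the same way.

Hence $c_1=\dots=c_f=:c^*$. The cycle $C_{\ell_{c^*}}$ in $F'$ has an edge whose color is not $c^*$. This edge is a link between two classes at which $c^*$ is free, so the cell has weight $4$ after all.

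\smallskip
\emph{Case} (V). By Lemma~\ref{lem:free}, the class $T_i$ has at least $\min\{t,2\}$ free colors. The cell has weight $2$ if $t=1$, and weight $4$ if $t\in\{2,3\}$.

\smallskip
In every case all cells have the same weight $w\ge t+1$, contrary to Lemma~\ref{lem:cube}. This proves the $1$-statements, including the assertion for $t=0$.\qed

\section{Colorings below the threshold}\label{sec:zero}

It remains to prove the $0$-statements for $t\ge1$.
Let $G_0$ be the complete $k$-partite graph with parts $V_1,\dots,V_k$ as equal as possible. Its density is at least $1-1/k\ge d$. Let $p\ll\hat p$.

Suppose first that we are not in the case $t=3$ and $|A|=1$.
Let $j=\lfloor\log_2t\rfloor$, so that $k\le2^{r-j}$ and the colors outside $A$ are $j+1,\dots,r$.
Give the parts distinct binary words indexed by these colors. Color each edge between two parts with a coordinate in which their words differ. Each of these colors forms a bipartite graph, and so contains no odd cycle.
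With high probability, the edges inside the parts have a valid coloring that uses only colors from $A$:
\begin{itemize}
\item if $A=\emptyset$, then $p\ll n^{-2}$ and there are no such edges;
\item if $|A|=1$, then $p\ll n^{-1}$ and these edges form a forest;
\item if $|A|\ge2$, we apply Theorem~\ref{thm:KK} to the two colors of $A$ with the smallest lengths.
\end{itemize}
Together these give a valid coloring of $G_0\cup G(n,p)$.

Now let $t=3$ and $|A|=1$. Then all colors are odd, $3k\le2^r$ and $p\ll n^{-\ell_1/(\ell_1+1)}$.
By Theorem~\ref{thm:Kreuter}, with high probability $G(n,p)$ has an independent set $X$ that meets every $C_{\ell_1}$. Put $X_i=V_i\cap X$ and $Y_i=V_i\setminus X$.

Give $Y_1,\dots,Y_k$ distinct binary words indexed by the colors $2,\dots,r$.
Exactly $2^r-2k\ge k$ points of $\{0,1\}^r$ do not restrict to one of these words on the coordinates $2,\dots,r$. Give $X_1,\dots,X_k$ distinct points of this kind.

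Consider an edge between two different sets among $X_1,Y_1,\dots,X_k,Y_k$. If their labels differ in some coordinate $c\ge2$, give the edge such a color $c$.
Otherwise the edge joins two of the sets $X_i$ whose points differ in the first coordinate, and we give it color $1$.
Finally, give color $1$ to all edges inside the sets $Y_i$. There are no edges inside the sets $X_i$.

Each color $c\ge2$ forms a bipartite graph, with sides given by coordinate $c$.
A component of color $1$ lies either in $X$ or in a single set $Y_i$. In the first case it is bipartite, with sides given by the first coordinate. In the second case it is a subgraph of $G(n,p)-X$, and so contains no $C_{\ell_1}$.
The coloring is therefore valid, which completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
For an integer $j\ge1$, we have $t\ge j$ exactly when $k\le\lfloor2^r/j\rfloor$. So the five ranges of $d$ correspond to $t\ge4$, $t=3$, $t=2$, $t=1$ and $t=0$.
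There are no even colors, so $|A|\ge2$ in the first range, $|A|=1$ in the next two, and $A=\emptyset$ in the fourth. In the first range $\beta(A)=1-1/(\ell-1)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
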